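\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\osc}{osc}

\title{Optimal thermalization criteria from Virasoro charges in semi-classical 2d CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In a 2d CFT with large central charge $c$, the vacuum block predicts that a heavy state thermalizes when its energy exceeds a transition energy fixed by its other Virasoro charges. For every $N$ we find the best possible lower bound on this transition energy in terms of the first $N$ charges. The bound is equivalent to a matrix inequality of size $N+1$, can be computed by a semidefinite program, and is saturated by a unique rational stress tensor. We also derive an upper bound. For states created by local operators the two bounds meet exponentially fast in $N$, which yields a necessary and sufficient criterion for thermalization and two-sided bounds on the temperature. The lower bounds hold without corrections at finite $c$, where they describe exactly the possible expectation values of $L_{-N},\dots,L_N$ in a Virasoro module. The conditions proposed previously turn out to hold in every state outside the vacuum module, whether or not it thermalizes.}
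\keywords{AdS/CFT, Black Holes, Conformal Field Theory, Thermalization}

\begin{document}
\maketitle

\section{Introduction}
Deciding whether a given state of a strongly coupled system will reach thermal equilibrium normally requires solving its dynamics. Two-dimensional conformal field theories with a large central charge and a sparse light spectrum offer a shortcut. There is a regime in which the response of a light probe to a heavy state is dominated by the Virasoro identity block \cite{FKW,Anous}, and this block depends on the state only through the expectation value of the stress tensor.

The holographic counterpart of the question is whether a distribution of matter in $AdS_3$ collapses to a BTZ black hole. Its total energy does not settle this, because any amount of energy can be carried by boundary gravitons. What matters is the energy left after a conformal transformation has removed them. This is the label of the Virasoro coadjoint orbit that contains the stress tensor \cite{Witten,Balog,dBE}, and it fixes the late-time temperature measured by the probe \cite{BBV}.

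The orbit label is given by a path-ordered exponential, which can rarely be evaluated. The Virasoro charges $L_n$ are ordinary contour integrals. It is therefore natural to ask how much the charges say about the fate of a state. Vos \cite{Vos} formulated this in terms of a transition energy $L_{|V\rangle}$, the value that $L_0$ has to exceed when all other charges are held fixed, and proved that
\be
L_{|V\rangle}\geq \frac{c}{24}(1-n^2)+|\mathrm{Re}\,L_{n}|,\qquad n\neq0 .
\label{old}
\ee
This gives necessary conditions for thermalization. Sufficient conditions were left open.

\subsection*{Summary of the central message}
In this paper we determine everything that the first $N$ charges imply about the orbit. We find the smallest transition energy $\Lambda_N$ compatible with given $L_1,\dots,L_N$, together with the unique stress tensor that attains it. No inequality in these charges can improve on $L_{|V\rangle}\geq\Lambda_N$. Although the unknown charges form an infinite set, they can be eliminated exactly, and $\Lambda_N$ is determined by a single matrix inequality of size $N+1$.

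We then construct an explicit error term $\Delta_N$ with $L_{|V\rangle}\leq\Lambda_N+\Delta_N$ and show that it tends to zero, exponentially fast for states created by local operators. Every state that is not exactly at the transition is thus classified at a finite order. The same statements hold with the transition replaced by any prescribed temperature.

The improvement over \eqref{old} is qualitative. We will see that $L_0$ exceeds the right-hand side of \eqref{old} in every state of a unitary CFT that is not a vacuum descendant, so these conditions cannot recognize a single conical defect. The new conditions recognize all of them.

Several ingredients are known. The positive energy theorem on Virasoro orbits is established in \cite{Balog} and applied to three-dimensional gravity in \cite{BO,GL}. Its quantum form rests on the argument of Flanagan and of Fewster and Hollands \cite{Flanagan,FH}, and Neeb \cite{Neeb} determined the closed convex hull of the expectation values of the full Virasoro algebra in a module. The functional that we maximize appears, without any truncation, in Nadin's formula for periodic principal eigenvalues \cite{Nadin}. Truncated Hill determinants and norm estimates for the lowest characteristic value are classical \cite{MW}, and error bounds for the former are given in \cite{TM}. To our knowledge the exact solution for finitely many charges, its matrix form and the upper bounds built on it are new.

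Section 2 recalls the set-up and states the results, and can be read on its own. Section 3 solves the problem with $N$ known charges. Section 4 works out explicit lower bounds and derives the upper bounds. Section 5 treats finite central charge. Two technical steps, the existence of the optimal conformal frame and the rate of convergence, are carried out in the appendices.

\section{Black hole collapse and the Virasoro charges}

\subsection{Probe correlators and the transition energy}
We consider one chirality. The stress tensor of a state $|V\rangle$ is
\be
T(z)=\frac{\langle V|\hat T(z)|V\rangle}{\langle V|V\rangle}=\sum_n L_n z^{-n-2},\qquad L_{-n}=L_n^*,
\ee
and we assume that it is smooth on the unit circle. Hats denote operators, so the $L_n$ are numbers. At leading order in $1/c$ the identity block contribution to a two-point function of light probes is built from the solutions of
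\be
\psi''(z)+\frac{6}{c}T(z)\psi(z)=0 ,
\label{fuchs}
\ee
and its late-time behavior is governed by their monodromy around the unit circle \cite{BBV}.

Let $\cO_h$ be the orbit of the primary stress tensor $h/z^2$ under orientation preserving diffeomorphisms of the circle. The range $0<h<c/24$ gives the elliptic orbits, dual to conical defects. The range $h>c/24$ gives the hyperbolic orbits whose energy is bounded from below. On these the probe correlator decays as it would at the temperature
\be
T_V=\frac{\kappa}{\pi},\qquad \kappa=\sqrt{\frac{6h}{c}-\frac14}.
\label{temp}
\ee
Following \cite{BBV,Vos} we say that $|V\rangle$ thermalizes if $T\in\cO_h$ for some $h>c/24$. The identity block approximation enters only through this interpretation and is not used in any proof.

Fix all $L_n$ with $n\neq0$. For each $h\geq c/24$ there is exactly one value of $L_0$ that places $T$ in $\cO_h$. We call it $\Lambda(h)$. It increases strictly with $h$, and the state thermalizes precisely when $L_0$ exceeds the transition energy
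\be
L_{|V\rangle}=\Lambda(c/24).
\ee
These facts are recalled in section 3.1. We do not need to specify a physical operation that shifts $L_0$ alone.

\subsection{What finitely many charges can decide}
Write $z=e^{i\theta}$. From now on a prime denotes $d/d\theta$, Fourier modes are defined by $f=\sum_n f_nz^n$, and $\int f$ stands for the average $\int_0^{2\pi}\frac{d\theta}{2\pi}f$. Let $\cP_N$ be the set of strictly positive trigonometric polynomials $\rho$ of degree at most $N$ with $\int\rho=1$. The central quantity of this paper is
\be
\Lambda_N(h)=\sup_{\rho\in\cP_N}\left\{\frac{c}{24}-2\,\mathrm{Re}\sum_{n=1}^N\rho_nL_n-\frac{c}{24}\int\frac{\rho'^2}{\rho}+\frac{h-c/24}{\int\rho^{-1}}\right\}.
\label{LambdaN}
\ee
When no argument is written we mean $h=c/24$. The results are as follows.

\begin{itemize}
\item For $h>0$, the charges $L_0,\dots,L_N$ occur somewhere on $\cO_h$ if and only if $L_0\geq\Lambda_N(h)$ (theorem \ref{thm:opt}). They are therefore compatible with thermalization if and only if $L_0>\Lambda_N$.
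\item For $h\geq c/24$ this condition is equivalent to a matrix inequality in the Toeplitz matrix of the charges, and to a semidefinite program (theorem \ref{thm:matrix}).
\item The transition energy obeys
\be
\Lambda_N\leq L_{|V\rangle}\leq\Lambda_N+\Delta_N,\qquad \Delta_N\to0,
\ee
where $\Delta_N$ is obtained by one ordinary integration (theorem \ref{thm:two}). A state thermalizes if and only if $L_0>\Lambda_N+\Delta_N$ for some $N$.
\item At any central charge, a state whose mean primary weight is $\bar h$ satisfies $L_0\geq\Lambda_N(\bar h)$, and this is sharp in every module of positive weight (theorem \ref{thm:quantum}).
\end{itemize}
The simplest special case is the optimal replacement of \eqref{old},
\be
L_{|V\rangle}\geq\frac{c}{24}(1-n^2)+\sqrt{|L_n|^2+\Big(\frac{c\,n^2}{24}\Big)^2}.
\label{single0}
\ee

\section{From Hill's equation to a moment problem and its solution}
The substitution $y=z^{-1/2}\psi$ turns \eqref{fuchs} into Hill's equation
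\be
y''=u\,y,\qquad u=\frac6c\,z^2T(z)-\frac14,\qquad u_n=\frac6cL_{-n}-\frac14\delta_{n,0}.
\label{hill}
\ee
The potential $u$ is real. We write $\tilde u=u-u_0$. The primary representative of $\cO_h$ is the constant potential
\be
m=\frac{6h}{c}-\frac14,
\ee
and a diffeomorphism $\varphi$ acts by
\be
u\;\to\;\varphi'^2\,u(\varphi)-\tfrac12\{\varphi,\theta\},\qquad -\tfrac12\{\varphi,\theta\}=\sqrt{\varphi'}\,\Big(\frac{1}{\sqrt{\varphi'}}\Big)''.
\label{transf}
\ee
Prescribing $L_0,\dots,L_N$ amounts to prescribing the lowest trigonometric moments of $u$.

\subsection{Conformal frames as test functions}
A smooth positive periodic function $\rho$ defines a conformal frame through $\varphi'=1/(\rho\int\rho^{-1})$, and every frame arises in this way. The orbit $\cO_h$ therefore consists of the potentials
\be
v_\rho=\frac{(\sqrt\rho)''}{\sqrt\rho}+\frac{m}{\big(\rho\int\rho^{-1}\big)^2}.
\label{vrho}
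\ee
Define
\be
J[\rho]=\int\frac{\rho'^2}{4\rho}-\frac{m}{\int\rho^{-1}},\qquad F[\rho]=\int\tilde u\,\rho+J[\rho].
\ee
Integration by parts gives
\be
J[\rho]=-\int\rho\,v_\rho,\qquad \delta J=-\int v_\rho\,\delta\rho .
\label{var}
\ee
In these terms \eqref{LambdaN} reads
\be
\Lambda_N(h)=\frac{c}{24}+\frac c6E_N,\qquad E_N=-\inf_{\rho\in\cP_N}F[\rho],
\ee
so that $L_0\geq\Lambda_N(h)$ is the same as $u_0\geq E_N$.

The following lemma is the positive energy theorem \cite{Balog} written in an arbitrary frame. We include a proof because we need the case of equality.

\begin{lemma}\label{lem}
For $m\geq-\frac14$ and all smooth positive $\rho$ and $\eta$,
\be
\int\rho\,v_\eta+J[\rho]\geq0 .
\label{basic}
\ee
If $m>-\frac14$, equality holds only when $\rho/\eta$ is constant.
\end{lemma}
\begin{proof}
Put $\rho=\eta w^2$. An integration by parts gives
\be
\int\rho\,\frac{(\sqrt\eta)''}{\sqrt\eta}+\int\big((\sqrt\rho)'\big)^2=\int\eta\,w'^2 .
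\ee
Now pass to the coordinate $\varphi$ defined by $\eta$, and let dots and averages of $w$ refer to $\varphi$. The left-hand side of \eqref{basic} becomes $1/\int\eta^{-1}$ times
\be
\int\dot w^2+m\,\Gamma,\qquad \Gamma=\int w^2-\frac{1}{\int w^{-2}} .
\label{Gamma}
\ee
By the Cauchy--Schwarz inequality $\Gamma\geq0$, with equality only for constant $w$. Define $\tau$ by $\dot\tau=w^{-2}/\int w^{-2}$. The function $\gamma=we^{i\tau/2}$ is antiperiodic, so it has half-integer frequencies and $\int|\dot\gamma|^2\geq\frac14\int|\gamma|^2$. This says that $\int\dot w^2\geq\Gamma/4$. Hence \eqref{Gamma} is at least $(m+\frac14)\Gamma$.
\end{proof}

For $h\geq c/24$ we have $m=\kappa^2$, and there is a more precise identity. Set
\be
p_\rho=\frac{\rho'}{2\rho}+\frac{\omega}{\rho},\qquad \omega=\frac{\kappa}{\int\rho^{-1}},
\label{prho}
\ee
so that $\int p_\rho=\kappa$ and $p_\rho'+p_\rho^2=v_\rho$. For any smooth real periodic $p$ with $\int p=\kappa$,
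\be
\int\rho\,(p'+p^2)+J[\rho]=\int\rho\,(p-p_\rho)^2 .
\label{square}
\ee
To see this write $p=p_\rho+d$. The terms without $d$ cancel by \eqref{var}. The linear terms give $\int\rho(d'+2p_\rho d)=2\omega\int d=0$.

We can now express the transition energy in the same language. On the zeroth instability interval of Hill's equation the Floquet solutions have no zeroes, and their exponent takes every positive value. At its endpoint there is a positive periodic solution \cite{MW}. So for each $\kappa\geq0$ there is a constant $E$ such that $y''=(\tilde u+E)y$ has solutions $y_\pm$ equal to $e^{\pm\kappa\theta}$ times a positive periodic function. For $\kappa=0$ we take $y_+=y_-$.

Let $\rho_*=y_+y_-$, normalized to $\int\rho_*=1$. Since the Wronskian is constant, $y_+'/y_+=p_{\rho_*}$, and so $\tilde u+E=v_{\rho_*}$. Lemma \ref{lem} then gives
\be
E=-F[\rho_*]=-\min_{\rho>0,\;\int\rho=1}F[\rho],\qquad \Lambda(h)=\frac{c}{24}+\frac c6E .
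\label{full}
\ee
The same argument applies to any constant that places $\tilde u$ in $\cO_h$, so $E$ is unique. Thus $\Lambda(h)$ is \eqref{LambdaN} with no restriction on the degree. It is a maximum of affine functions of $h$ with slopes $1/\int\rho^{-1}\in(0,1]$, so it is continuous and strictly increasing. The choice $\rho=1$ gives $\Lambda(h)\geq h$. This establishes the statements of section 2.1.

\subsection{The optimal bound at order $N$}
A test function of degree $N$ is blind to the higher charges, so it gives a valid bound whatever they are. The next theorem shows that nothing is lost by using only these test functions.

\begin{theorem}\label{thm:opt}
\textbf{Optimal bound.} Fix $N\geq0$, $h>0$ and complex numbers $L_1,\dots,L_N$. The supremum \eqref{LambdaN} is attained at a unique $\rho_N\in\cP_N$. The orbit $\cO_h$ contains a stress tensor with charges $L_0,L_1,\dots,L_N$ if and only if
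\be
L_0\geq\Lambda_N(h).
\label{main}
\ee
When equality holds this stress tensor is unique. It is the rational function given by $u=v_{\rho_N}$.
\end{theorem}
\begin{proof}
If $u=v_\eta$ has the given charges, lemma \ref{lem} gives $u_0+F[\rho]\geq0$ for all $\rho\in\cP_N$. This is \eqref{main}.

For the converse we need a minimizer of $F$ that does not touch zero. This is not automatic, since $F$ stays bounded as $\rho$ develops a zero. Appendix A shows that its slope diverges there, and that a minimizer $\rho_N\in\cP_N$ exists as a result. Because $\rho_N$ is strictly positive, each of its nonzero modes up to order $N$ can be varied freely. With $v=v_{\rho_N}$, equation \eqref{var} gives $\int(\tilde u-v)\,\delta\rho=0$ for all such variations, which means
\be
v_n=u_n,\qquad 1\leq|n|\leq N.
\label{match}
\ee
It follows that $-J[\rho_N]=\int\rho_Nv=v_0+\int\tilde u\,\rho_N$, and so $v_0=E_N$. Thus $v$ lies in $\cO_h$, has the prescribed charges and saturates \eqref{main}. It is rational in $z$ by \eqref{vrho}.

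If $v_\eta$ is any potential with these charges that saturates \eqref{main}, then \eqref{basic} is an equality for $\rho=\rho_N$. Hence $\eta\propto\rho_N$. This proves that both the stress tensor and the minimizer are unique.

It remains to realize $L_0>\Lambda_N(h)$. Regard $\Lambda_{N+1}(h)$ as a function of an additional charge $L_{N+1}$. It is continuous because $|\rho_{N+1}|\leq1$. It is unbounded above, as the test function $1+\frac12\cos(N+1)\theta$ shows. At the value of $L_{N+1}$ carried by $v$ it equals $\Lambda_N(h)$: it is no smaller because $\cP_N\subset\cP_{N+1}$, and no larger by \eqref{main} applied to $v$. So $\Lambda_{N+1}(h)=L_0$ for some $L_{N+1}$, and the saturating stress tensor at order $N+1$ has the required charges.
\end{proof}

Like $\Lambda(h)$, the function $\Lambda_N(h)$ is continuous, strictly increasing and at least $h$. If $L_0>\Lambda_N$, there is therefore a unique $h_N>c/24$ with $\Lambda_N(h_N)=L_0$. The positive weights compatible with the known charges are exactly
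\be
0<h\leq h_N .
\label{range}
\ee
Inserting $h_N$ into \eqref{temp} gives the highest temperature that these charges allow. The range \eqref{range} also contains every elliptic orbit. \textit{No finite set of charges can guarantee thermalization}, so a sufficient condition has to use some information about the remaining ones.

\subsection{Equivalence to a matrix inequality}
Let $h\geq c/24$ and $N\geq1$. For a periodic function $f$, write $\sT[f]$ for the Toeplitz matrix with entries $f_{j-k}$, where $0\leq j,k\leq N$. The charges form the Hermitian matrix
\be
\sL=\sT[u],\qquad \sL_{jk}=\frac6cL_{k-j}-\frac14\delta_{jk}.
\ee
Let $\sD=\mathrm{diag}(0,1,\dots,N)$ and let $\sS_{jk}=\delta_{j,k+1}$ be the shift. For a vector $x\in\mathbb C^N$ and a Hermitian $N\times N$ matrix $M$, put
\be
\sX=\sum_{n=1}^Nx_n\sS^n,\qquad \sP=\kappa+\sX+\sX^\dagger,\qquad \sC(M)=\sum_{j,k=1}^NM_{jk}\,[(\sS^\dagger)^k,\sS^j].
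\ee
Note that $\sC(xx^\dagger)=[\sX^\dagger,\sX]$. We write $A\succeq B$ when $A-B$ is positive semidefinite.

\begin{theorem}\label{thm:matrix}
\textbf{Matrix criterion.} The following statements are equivalent.
\begin{itemize}
\item[(a)] $L_0\geq\Lambda_N(h)$.
\item[(b)] There is an $x\in\mathbb C^N$ with
\be
\sL\;\succeq\;\sR(x)\equiv i[\sD,\sP]+\sP^2+[\sX^\dagger,\sX].
\label{riccati}
\ee
\item[(c)] There are $x$ and $M$ with
\be
\begin{pmatrix}M&x\\x^\dagger&1\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}\sL-i[\sD,\sP]-\sC(M)&\;\sP\\\sP&\;1\end{pmatrix}\succeq0 .
\label{sdp}
\ee
\end{itemize}
\end{theorem}
\begin{proof}
Identify a vector $g\in\mathbb C^{N+1}$ with the polynomial $\sum_jg_jz^j$, so that $g^\dagger\sT[f]g=\int f|g|^2$. Let $p$ be smooth and real with mean $\kappa$. Write $p=\kappa+f+f^*$ with $f=\sum_{n\geq1}p_nz^n$, and set $x_n=p_n$ for $n\leq N$. Then
\be
\sT[p]=\sP,\qquad \sT[p']=i[\sD,\sP],\qquad \sT[f^2]=\sX^2 .
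\ee
The vector $\sX g$ consists of the modes $0,\dots,N$ of $fg$. If $\Pi$ projects onto the modes above $N$, we have $\int|f|^2|g|^2=\|\sX g\|^2+\|\Pi(fg)\|^2$. Expanding $p^2$ gives
\be
\int|g|^2(p'+p^2)=g^\dagger\sR(x)\,g+2\,\|\Pi(fg)\|^2 .
\label{key}
\ee
In particular $\sT[p'+p^2]\succeq\sR(x)$.

Assume (a) and take $p=p_{\rho_N}$. By \eqref{match}, $\sL=\sT[p'+p^2]+(u_0-E_N)$, and (b) follows. Statement (b) implies (c) with $M=xx^\dagger$, since by Schur complements \eqref{sdp} says
\be
M\succeq xx^\dagger,\qquad \sL\succeq i[\sD,\sP]+\sP^2+\sC(M).
\label{schur}
\ee

Now assume (c). By the Fej\'er--Riesz theorem \cite{GS}, $\rho_N=|g|^2$ for a polynomial $g$ of degree at most $N$ with no zeroes in the closed unit disk. For any $\xi\in\mathbb C^N$, with associated matrix $\sX_\xi$, define
\be
f_\xi(z)=\frac{(\sX_\xi\,g)(z)}{g(z)} .
\label{pade}
\ee
This function is holomorphic near the closed disk and its Taylor series begins with $\xi_1z+\dots+\xi_Nz^N$. By construction $\Pi(f_\xi g)=0$. The vector $\sX_\xi^\dagger g$ consists of the modes $0,\dots,N$ of $f_\xi^*g$, so
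\be
\|\sX_\xi^\dagger g\|^2\leq\int|f_\xi|^2|g|^2=\|\sX_\xi\,g\|^2 .
\ee
Hence $g^\dagger\sC(\xi\xi^\dagger)g\geq0$ for every $\xi$. Since $M-xx^\dagger$ is a sum of matrices $\xi\xi^\dagger$, \eqref{schur} yields $g^\dagger\sL g\geq g^\dagger\sR(x)g$. Finally take $p=\kappa+f_x+f_x^*$, for which the last term of \eqref{key} vanishes. Using \eqref{square},
\be
\int u\,\rho_N=g^\dagger\sL g\geq\int\rho_N\,(p'+p^2)\geq-J[\rho_N].
\ee
This is $u_0\geq E_N$, which is (a).
\end{proof}

Both matrices in \eqref{sdp} are affine in $L_0$, $x$ and $M$. Minimizing $L_0$ is therefore a semidefinite program, and its value is exactly $\Lambda_N(h)$.

The first two terms of $\sR(x)$ are what one gets by truncating the Riccati equation $u=p'+p^2$ to a finite matrix. The commutator accounts for all the discarded modes. At $x=0$, \eqref{riccati} reduces to the Carath\'eodory--Toeplitz condition for the given modes of $u-\kappa^2$ to be those of a positive measure \cite{GS}. The rational extension \eqref{pade} is a device from linear systems theory, where it is used to match impulse response and covariance data \cite{MR}.

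\section{Putting two-sided bounds on the transition energy}

\subsection{Explicit lower bounds}
Take $\rho=1+t\cos(n\theta+\alpha)$ with $0\leq t<1$. Then
\be
\frac{1}{\int\rho^{-1}}=\sqrt{1-t^2},\qquad \int\frac{\rho'^2}{\rho}=n^2\big(1-\sqrt{1-t^2}\big).
\ee
Optimizing over $\alpha$ and $t$ shows that on $\cO_h$
\be
L_0\geq\frac{c}{24}(1-n^2)+\sqrt{|L_n|^2+\Big(h+\frac{c}{24}(n^2-1)\Big)^2}.
\label{single}
\ee
This is the familiar Casimir inequality of the $sl(2)$ subalgebra containing $\hat L_{\pm n}$, and at $h=c/24$ it is \eqref{single0}. Theorem \ref{thm:opt} adds that it is the best bound involving $L_n$ alone. Indeed, if $N=n$ and $L_1=\dots=L_{n-1}=0$, uniqueness forces $\rho_N$ to be invariant under rotation by $2\pi/n$, so it has the form used here.

For any $h>0$ the square root in \eqref{single} is strictly larger than $|L_n|$. The conditions that follow from \eqref{old} are therefore satisfied on every elliptic orbit $\cO_h$. The reason is that the test functions of \cite{Vos} correspond to $t=1$. There $1/\int\rho^{-1}$ vanishes, and with it all dependence on $h$.

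At the transition the general case can be reduced to algebraic equations. Write
\be
\rho_N\propto\prod_{j=1}^N|1-z_j^*z|^2,\qquad |z_j|<1,\qquad s_n=\sum_jz_j^n .
\ee
For $\kappa=0$ we have $p_{\rho_N}=f+f^*$ with $f_n=-\frac i2s_n^*$. Summing the geometric series in the modes of $|f|^2$ turns \eqref{match} into
\be
\frac{24}{c}L_n=2n\,s_n-\sum_{l=1}^{n-1}s_ls_{n-l}+2\sum_{j,k}\frac{z_j^{n+1}z_k^*}{1-z_jz_k^*},\qquad n=1,\dots,N,
\label{alg}
\ee
and $v_0=E_N$ into
\be
\Lambda_N=\frac{c}{24}\Big(1+2\sum_{j,k}\frac{z_jz_k^*}{1-z_jz_k^*}\Big).
\label{algE}
\ee
Conversely, any solution of \eqref{alg} in the disk gives a minimizer of $F$ on $\cP_N$, by lemma \ref{lem}. So for arbitrary charges the equations \eqref{alg} have exactly one solution in the disk, up to permutations.

As an example take $z_1=\frac12$ and $z_2=-\frac13$. In units of $c/24$ the charges are $L_1=\frac{15}{28}$ and $L_2=\frac{95}{63}$. The resulting bounds are compared in table \ref{tab}.

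\begin{table}[h]
\centering
\begin{tabular}{l||l}
Bound & Value in units of $c/24$\\
\hline\hline
\eqref{old}, best of $n=1,2$ & $15/28\approx0.536$\\
\hline
\eqref{single0}, $n=1$ & $\sqrt{1009}/28\approx1.134$\\
\hline
\eqref{single0}, $n=2$ & $\sqrt{16+(95/63)^2}-3\approx1.275$\\
\hline
$\Lambda_2$, attained & $113/84\approx1.345$
\end{tabular}
\caption{Lower bounds on the transition energy for the example in the text.}
\label{tab}
\end{table}

For small charges, expanding $F$ around its nondegenerate minimum at $\rho=1$ gives
\be
\Lambda_N=\frac{c}{24}+\frac{12}{c}\sum_{n=1}^N\frac{|L_n|^2}{n^2}+O(L_n^3/c^2).
\label{small}
\ee
The contributions of the charges add up, whereas the bounds \eqref{single0} retain only the largest one. It is also instructive to compare with the Hill determinant truncated to the modes $|j|\leq N/2$ of $y$, for even $N$. It uses the same $N$ charges, so by theorem \ref{thm:opt} it never gives more than $\Lambda_N$. At second order it reproduces only the terms of \eqref{small} with $n\leq N/2$.

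\subsection{Upper bounds and the complete criterion}
Let $h\geq c/24$. The mismatch between the actual potential and the extremal one,
\be
r=\tilde u+E_N-v_{\rho_N},
\ee
contains only modes with $|n|>N$. Consequently $\int\rho_Nr=0$, and there is a periodic function $G$ with $G'=\rho_Nr$. Writing $\osc G=\max G-\min G$, define
\be
\Delta_N(h)=\frac c6\left(\frac{\osc G}{\min\rho_N}\right)^2 .
\label{Delta}
\ee

\begin{theorem}\label{thm:two}
\textbf{Two-sided bounds.} For $h\geq c/24$ and every $N\geq0$,
\be
0\leq\Lambda(h)-\Lambda_N(h)\leq\min\left\{\Delta_N(h),\;\frac{\pi^2}{(N+2)^2}\sum_{n\geq1}n^2|L_n|\right\}.
\label{bracket}
\ee
As $N\to\infty$, $\Delta_N(h)$ decays faster than any power of $N$. If $T(z)$ is holomorphic for $a<|z|<1/a$, then $\Delta_N(h)=O(b^{2N})$ for every $b>a$.
\end{theorem}
\begin{proof}
The lower bound follows from \eqref{full}. For the first upper bound we correct $p_N=p_{\rho_N}$ by one Newton step. That is, we look for a periodic $q$ with
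\be
q'+2p_Nq=r,\qquad \int q=0 .
\label{newton}
\ee
Let $\omega$ be as in \eqref{prho} and put $q=(G-Y)/\rho_N$. The differential equation becomes
\be
Y'=\frac{2\omega}{\rho_N}\,(G-Y).
\ee
For $\kappa>0$ it has a unique periodic solution. Then $q=Y'/2\omega$ has zero mean, and $Y=G$ at the extrema of $Y$. For $\kappa=0$ we take $Y$ to be the constant $\int(G/\rho_N)/\int\rho_N^{-1}$, which again gives $\int q=0$. In both cases $\min G\leq Y\leq\max G$, so that $|q|\leq\osc G/\min\rho_N$.

The function $p=p_N+q$ has mean $\kappa$ and obeys $p'+p^2=\tilde u+E_N+q^2$. Inserting it into \eqref{square} with $\rho=\rho_*$ gives
\be
0\leq F[\rho_*]+E_N+\int\rho_*\,q^2\leq-E+E_N+\max q^2 ,
\ee
which is the first upper bound.

For the second we smooth $\rho_*$ with the Fej\'er--Korovkin kernel \cite{Korovkin},
\be
K\propto\Big|\sum_{j=0}^N\sin\frac{(j+1)\pi}{N+2}\,z^j\Big|^2,\qquad \int K=1 .
\ee
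It is even and has $K_1=\cos\frac{\pi}{N+2}$. Since $1-\cos n\theta\leq n^2(1-\cos\theta)$,
\be
0\leq1-K_n\leq\frac{\pi^2n^2}{2(N+2)^2}.
\ee
The convolution $\eta=K*\rho_*$ lies in $\cP_N$ and is an average of rotated copies of $\rho_*$. Applying lemma \ref{lem} to each copy gives $J[\eta]=-\int\eta\,v_\eta\leq J[\rho_*]$. The modes of $\rho_*$ have modulus at most one, so
\be
E-E_N\leq F[\eta]-F[\rho_*]\leq\int\tilde u\,(\eta-\rho_*)\leq2\sum_{n\geq1}(1-K_n)\,|u_n| ,
\ee
which is the second upper bound. The decay of $\Delta_N$ is proved in appendix B.
\end{proof}

Setting $h=c/24$ gives the complete criterion:
\be
\begin{aligned}
|V\rangle\text{ thermalizes}\quad&\Longleftrightarrow\quad L_0>\Lambda_N+\Delta_N\ \text{ for some }N,\\
L_0<L_{|V\rangle}\quad&\Longleftrightarrow\quad L_0<\Lambda_N\ \text{ for some }N .
\end{aligned}
\label{criterion}
\ee
The second line covers every elliptic state. For $h>c/24$, the inequality $L_0>\Lambda_N(h)+\Delta_N(h)$ certifies that the temperature exceeds $\kappa/\pi$, while $L_0<\Lambda_N(h)$ certifies that it does not reach this value.

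If $|V\rangle$ is created by local operators at points with $|z|\leq a<1$, the only singularities of $T(z)$ are these points and their mirror images. The exponential estimate then applies. At fixed $L_{n\neq0}$, the order needed in \eqref{criterion} grows at most logarithmically as $L_0$ approaches the transition.

\section{Finite central charge}
So far $T(z)$ was a classical function, and its orbit acquired a physical meaning through the large $c$ limit. The lower bounds also have an exact meaning. Let the Hilbert space be a direct sum of unitary highest weight modules with central charge $c>0$. Call a vector smooth if it lies in the domain of every power of $\hat L_0$. If a smooth unit vector has components $V_i$ in modules of weight $h^{(i)}$, its mean primary weight is
\be
\bar h=\sum_i\|V_i\|^2\,h^{(i)} .
\ee
We use one known result \cite{GW,FH}. On each such module, every orientation preserving diffeomorphism $\varphi$ is implemented by a unitary operator $U_\varphi$. It maps the smooth vectors onto themselves and transforms the expectation value of the stress tensor according to \eqref{transf}.

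\begin{theorem}\label{thm:quantum}
\textbf{Exact bounds.} Every smooth unit vector satisfies $L_0\geq\Lambda_N(\bar h)$ for all $N$. In a module of weight $h>0$, the set of values taken by $(L_0,\dots,L_N)$ on smooth unit vectors is exactly $\{L_0\geq\Lambda_N(h)\}$.
\end{theorem}
\begin{proof}
The first part follows the argument of \cite{Flanagan,FH}. Let $|V\rangle$ lie in a single module of weight $h$. Given $\rho\in\cP_N$, let $\varphi$ be the associated frame and write $|V\rangle=U_\varphi|W\rangle$. By \eqref{transf} the potentials of the two states are related by
\be
\int\rho\,u_V=\frac{\int u_W}{\int\rho^{-1}}-\int\frac{\rho'^2}{4\rho}.
\ee
Since $\hat L_0\geq h$ on the module, $\int u_W\geq m$. Hence $\int\rho\,u_V+J[\rho]\geq0$. This inequality is linear in the charges and in $h$, and the $\hat L_n$ do not mix modules. It therefore holds for a general state with $h$ replaced by $\bar h$. Taking the supremum over $\rho$ gives the first statement.

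The states $U_\varphi|h\rangle$ realize every stress tensor in $\cO_h$. The second statement then follows from theorem \ref{thm:opt}.
\end{proof}

A state with $L_0\leq\Lambda_N$ thus has $\bar h\leq c/24$, with no $1/c$ corrections. For $h\geq c/24$, theorem \ref{thm:matrix} gives a finite matrix description of the joint numerical range of $\hat L_{-N},\dots,\hat L_N$ in the module.

The proof also shows that \eqref{single} holds in every smooth state, with $h$ replaced by $\bar h$. Whenever $\bar h>0$ this implies
\be
L_0>\frac{c}{24}(1-n^2)+|L_n|\qquad\text{for all }n\neq0 .
\ee
The conditions derived from \eqref{old} are therefore consequences of unitarity alone.

\section{Discussion}
We asked what the Virasoro charges of a heavy state reveal about its late-time fate. For any $N$, the first $N$ charges and the energy allow precisely the orbits with $\Lambda_N(h)\leq L_0$. They can rule out thermalization and they bound the temperature sharply from above, but they cannot guarantee thermalization. Together with an estimate of the higher charges they give the necessary and sufficient criterion \eqref{criterion}, in which no path-ordered exponential appears.

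In the bulk, $\Lambda_N(h)$ is the least chiral energy that a BTZ geometry of weight $h$ can have when the first $N$ modes of its boundary stress tensor are prescribed. Read in the other direction, \eqref{range} is a sharp bound on the chiral contribution to the horizon length, in the spirit of the Penrose inequality.

The results have some limitations. Thermalization is meant in the sense of the identity block, and the stress tensor by itself does not distinguish a black hole from dilute matter with the same asymptotic charges \cite{dBE}. The bounds are optimal among all stress tensors in an orbit, and among all states in a module. For a narrower family, such as products of a fixed number of local operators, stronger bounds may exist. A state exactly at the transition is in general not recognized at any finite order. Finally, theorem \ref{thm:opt} covers the elliptic orbits but the matrix form requires real $\kappa$. It would be interesting to know whether the modules with $h<c/24$ admit a similar description.

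\appendix

\section{Appendix: Existence of the optimal frame}
We show that for $m>-\frac14$ the functional $F$ attains its infimum on $\cP_N$. Only the first $N$ modes of $\tilde u$ enter, so we may take $\tilde u$ to be a trigonometric polynomial. For $\rho\in\cP_N$ define
\be
A=\int\frac{\rho'^2}{4\rho^2},\qquad B=\frac{\int\rho^{-2}}{(\int\rho^{-1})^2},\qquad\text{so that}\qquad\int v_\rho=A+mB .
\ee
Lemma \ref{lem} with $m=-\frac14$ and a constant test function gives $B\leq4A+1$. Treating the two signs of $m$ separately, we find
\be
\int v_\rho\geq\min(1,1+4m)\,A-\frac14 .
\ee
The total variation of $\log\rho$ around the circle is at least $2\log(\max\rho/\min\rho)$. By the Cauchy--Schwarz inequality,
\be
A\geq\frac{1}{4\pi^2}\log^2\frac{\max\rho}{\min\rho}.
\label{harnack}
\ee
Since $\max\rho\geq1$, it follows that $\int v_\rho\to\infty$ uniformly as $\min\rho\to0$.

Now move $\rho$ towards the constant function along $\rho_t=(1-t)\rho+t$. From \eqref{var},
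\be
\frac{d}{dt}F[\rho_t]\Big|_{t=0}=\int(\tilde u-v_\rho)(1-\rho)=-\int v_\rho-F[\rho].
\label{slope}
\ee
We also have $F\geq-\max|\tilde u|-\max(m,0)$, because $\int\rho^{-1}\geq1$. So there is a $\delta\in(0,1)$ such that \eqref{slope} is negative whenever $\min\rho\leq\delta$.

The velocity $d\rho_t/dt=(1-\rho_t)/(1-t)$ points in the same inward direction at every $t$. Starting from any $\rho$ with $\min\rho<\delta$, the value of $F$ therefore decreases along the segment until $\min\rho_t=\delta$. The infimum over $\cP_N$ is thus equal to the infimum over the subset with $\min\rho\geq\delta$. This subset is compact, since $|\rho_n|\leq1$, and $F$ is continuous on it. The infimum is attained.

\section{Decay of the error term as a function of $N$}
Fix $\kappa\geq0$. Below, $C$ denotes constants that may depend on $u$ and $\kappa$ but not on $N$. Let $p_*=p_{\rho_*}$ and $d=p_*-p_N$. Since $p_*'+p_*^2=\tilde u+E$, identity \eqref{square} gives, for every normalized positive $\rho$,
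\be
F[\rho]+E=\int\rho\,(p_*-p_\rho)^2,\qquad\text{and in particular}\qquad E-E_N=\int\rho_N\,d^2 .
\label{gap}
\ee
For $m\geq0$ the quantity $A$ of $\rho_N$ is at most $\int v_{\rho_N}=E_N\leq E$. By \eqref{harnack},
\be
e^{-2\pi\sqrt E}\leq\rho_N\leq e^{2\pi\sqrt E}
\label{unif}
\ee
for all $N$.

Let $\sigma$ be the Fourier series of $\rho_*$ truncated at degree $N$, and let $\epsilon_N$ be the $C^1$ norm of $\rho_*-\sigma$. For large $N$ we have $\sigma\geq\frac12\min\rho_*$, so $\sigma\in\cP_N$ and $\|p_*-p_\sigma\|_\infty\leq C\epsilon_N$. Because $F[\rho_N]\leq F[\sigma]$, equations \eqref{gap} and \eqref{unif} give
\be
\|d\|_2\leq C\epsilon_N,\qquad \|p_N-p_\sigma\|_2\leq C\epsilon_N .
\ee
By \eqref{prho}, the product $\rho_N\sigma\,(p_N-p_\sigma)$ is a trigonometric polynomial of degree at most $2N$. Its maximum is therefore at most $\sqrt{4N+1}$ times its $L^2$ norm. Hence
\be
\|d\|_\infty\leq C\sqrt N\,\epsilon_N .
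\label{dsup}
\ee

The mismatch can be written as $r=d'+2p_Nd+d^2-(E-E_N)$, so that
\be
G'=\rho_Nr=(\rho_Nd)'+2\omega d+\rho_N\big(d^2-(E-E_N)\big).
\ee
Integrating, and using $\omega\leq\kappa$ together with \eqref{gap}, we obtain
\be
\osc G\leq2\|\rho_Nd\|_\infty+4\pi\kappa\,\|d\|_\infty+4\pi\|d\|_\infty^2 .
\ee
The function $\rho_*$ is smooth, so $\epsilon_N$ decays faster than any power of $N$. With \eqref{unif} and \eqref{dsup} we conclude that for large $N$
\be
\Delta_N(h)\leq C\,N\,\epsilon_N^2 .
\ee

Finally, suppose that $T(z)$ is holomorphic for $a<|z|<1/a$. The solutions $y_\pm$ of the linear equation then continue to the strip $|\mathrm{Im}\,\theta|<\log(1/a)$, and their product $\rho_*$ remains periodic there. Its Fourier modes decay exponentially, giving $\epsilon_N=O(b^N)$ for every $b>a$. The factor $N$ can be absorbed into the choice of $b$, which completes the proof of theorem \ref{thm:two}.

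\end{document}
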